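\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\pn}{pn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of a Square-Root Bound\\ on the Page Number of Upward Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A book embedding of a directed acyclic graph lists the vertices in a topological ordering and distributes the edges to pages, such that edges with alternating endpoints never share a page.
  Jungeblut, Merker, and Ueckerdt proved that $\mathcal{O}(n^{2/3}\log^{2/3} n)$ pages suffice for every upward planar graph on $n$ vertices.
  We give a shorter proof, which also lowers the bound to $19\sqrt{n}+10$.
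  It starts from a dominance drawing of the subdivided graph and uses a single operation, namely exchanging two blocks of a linear ordering.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A directed graph is \emph{upward planar} if it can be drawn in the plane without crossings such that every edge rises strictly from its tail to its head.
We write $e^-$ for the tail and $e^+$ for the head of an edge~$e$.
Given a topological ordering~$<$ of a directed acyclic graph~$G$, two edges \emph{cross} if they can be named $e$ and $f$ such that $e^- < f^- < e^+ < f^+$.
A set of edges \emph{fits on $k$ pages} if it is the union of $k$ sets, none of which contains two crossing edges.
The \emph{page number} $\pn(G)$ is the least $k$ such that $E(G)$ fits on $k$ pages for some topological ordering.

If the vertices may be ordered arbitrarily, then four pages are enough for all planar graphs~\cite{Yan89}.
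Whether any constant is enough for upward planar graphs and topological orderings is a question that goes back to Nowakowski and Parker~\cite{NP89}.
Jungeblut, Merker, and Ueckerdt~\cite{JMU23} obtained the first bound that is sublinear in the number $n$ of vertices, namely $\mathcal{O}(n^{2/3}\log^{2/3} n)$.
The purpose of this paper is to prove their theorem in a simpler way.
The simplification also improves the bound to $\mathcal{O}(\sqrt{n})$.

\paragraph{Related Work.}
The page number is known to be bounded for several classes, among them directed trees~\cite{HPT99}, upward planar $3$-trees~\cite{FFR13,NP23}, and outerplanar directed acyclic graphs~\cite{JMU25}.
For upward planar graphs in general, we are aware of neither an improvement nor another proof of the bound in~\cite{JMU23}; see~\cite{DFR26} for a recent overview.

The proof in~\cite{JMU23} has three parts.
The first deals with vertex sets of small width.
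It covers them with non-crossing paths and modifies the plane graph in the regions between these paths, so as to force new comparabilities.
The second deals with vertex sets of small height, using a dominance drawing, the Erd\H{o}s--Szekeres theorem, and Davies' $\mathcal{O}(\omega\log\omega)$ bound on the chromatic number of circle graphs with clique number~$\omega$~\cite{Dav22}.
The third collects long paths one at a time and applies the first part anew to the whole collection after each of them.

We borrow three ideas from that proof.
These are to work in rounds and protect finished pages by new comparabilities, to put the stars affected by these comparabilities on $3+3$ pages according to their index modulo~$3$, and to order the vertices at the end along one axis of a dominance drawing.
Moreover, we give each edge a position of its own among the vertices, much like the spine crossings in the topological book embeddings of Giordano et al.~\cite{GLMSW15}.

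\paragraph{Preliminaries.}
All graphs are finite and simple.
An \emph{$st$-graph} is an upward planar graph with exactly one source and exactly one sink, and its \emph{height} is the largest number of vertices on a directed path.
We use the following classical facts.
\begin{enumerate}
  \item[(F1)] Every upward planar graph is a subgraph of an $st$-graph~\cite{Kel87,DT88}.
  \item[(F2)] Every $st$-graph has two linear orderings of its vertices such that, for distinct vertices $p$ and~$q$, there is a directed path from $p$ to $q$ if and only if $p$ precedes $q$ in both orderings~\cite{Kam75,DTT92}.
  (These are the two axes of a \emph{dominance drawing}.)
  \item[(F3)] A finite poset in which every chain has at most $\ell$ elements is the union of $\ell$ antichains~\cite{Mir71}.
  \item[(F4)] Triangle-free circle graphs are $5$-colorable~\cite{Kos88}.
  In our terms, a set of edges without three pairwise crossing edges fits on five pages.
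\end{enumerate}
Facts (F1) and (F2) are also used in~\cite{JMU23}.
Fact (F4) takes the place of Davies' theorem and serves only to save a factor of $\sqrt{\log n}$, as we show at the end of Section~\ref{sec:vertices}.

\paragraph{Our Results.}
Our main result contains the sublinear bound of~\cite{JMU23}.

\begin{theorem}\label{main:vertices}
  If $G$ is an upward planar graph with $n$ vertices, then $\pn(G) \leq 19\sqrt{n}+10$.
\end{theorem}

Two things make the proof short.
First, we do not cover vertices by paths.
We look directly for the one configuration of edges that can require many pages, which we call a \emph{ladder}.
If all ladders are short, few pages suffice (Section~\ref{sec:short}), and a long ladder can be removed at the price of six pages (Section~\ref{sec:long}).
Second, removing a ladder does not involve modifying a plane graph.
We keep one of the two orderings from (F2) fixed and rearrange the other.

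Along the way, we remove the logarithm from the $\mathcal{O}(h\log h)$ bound for $st$-graphs of height~$h$ in~\cite{JMU23}.

\begin{theorem}\label{main:height}
  If $G$ is an $st$-graph of height $h$, then $\pn(G) \leq 5(h-1)$.
\end{theorem}

\section{Bounded Ladder Length}
\label{sec:short}

In this section we define ladders and bound the number of pages in terms of their length.

Let $G=(V,E)$ be an upward planar graph.
Extend $G$ to an $st$-graph by (F1), unless it is one already, and subdivide every edge once.
The result is again an $st$-graph~$H$.
We identify each edge of $G$ with its subdivision vertex and call the elements of $V\cup E$ \emph{points}.
Apply (F2) to $H$ and restrict both orderings to the points.
We call the first ordering the \emph{initial layout}.
The second ordering never changes.
We denote the position of a point $p$ in it by $y(p)$, and say that $p$ is \emph{lower} than $q$, and $q$ is \emph{higher} than $p$, if $y(p)<y(q)$.
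Note that $y(e^-)<y(e)<y(e^+)$ for every $e\in E$.

In general, a \emph{layout} is a linear ordering $<$ of the points, read from left to right, with $e^-<e<e^+$ for every $e\in E$.
Its restriction to $V$ is a topological ordering of~$G$, to which crossings and pages refer.
Intervals such as $(p,q]$ are sets of points and are taken with respect to~$<$.
Each layout defines a partial order by
\[
  p\prec q \quad\iff\quad p<q \ \text{ and } \ y(p)<y(q),
\]
and we write $p\preceq q$ if $p\prec q$ or $p=q$.
An edge $e$ is \emph{tight} in a layout if for all points $p$ and $q$ we have
\[
  p\prec e \implies p\preceq e^-
  \qquad\text{and}\qquad
  e\prec q \implies e^+\preceq q.
\]
In the initial layout all edges are tight.
Indeed, there $\prec$ is reachability in~$H$, and in $H$ the only in-neighbor of $e$ is $e^-$ and its only out-neighbor is~$e^+$.
Apart from the inequality $|E|\leq 3|V|$, this is all we need from planarity.

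\begin{observation}\label{obs:tight}
  Let $e$ be a tight edge.
  If $e^-<p<e$, then $p$ is higher than $e$, and hence $e^-\prec p$.
  If $e<q<e^+$, then $q$ is lower than $e$, and hence $q\prec e^+$.
\end{observation}

\begin{proof}
  If $p$ were lower than $e$, then $p\prec e$ and thus $p\preceq e^-$, contradicting $e^-<p$.
  If $q$ were higher than $e$, then $e\prec q$ and thus $e^+\preceq q$, contradicting $q<e^+$.
\end{proof}

A \emph{ladder of length $\ell$} is a sequence $e_1,\dots,e_\ell$ of tight edges with
\[
  e_1^- < \dots < e_\ell^- \;<\; e_\ell < \dots < e_1 \;<\; e_1^+ < \dots < e_\ell^+ .
\]
Since $e_i^-<e_{i+1}^-<e_i$ and $e_{i+1}<e_i^+<e_{i+1}^+$, Observation~\ref{obs:tight} shows that every ladder satisfies
\begin{equation}\label{eq:sides}
  e_1^- \prec \dots \prec e_\ell^-
  \qquad\text{and}\qquad
  e_1^+ \prec \dots \prec e_\ell^+ .
\end{equation}

\begin{lemma}\label{lem:short}
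  Let $F$ be a set of tight edges in some layout.
  If every ladder in $F$ has length at most~$\ell$, then $F$ fits on $5\ell$ pages in this layout.
\end{lemma}

\begin{proof}
  For $e,f\in F$ write $e\lhd f$ if $e^-<f^-$, $f<e$, and $e^+<f^+$.
  This is a partial order whose chains are exactly the ladders in~$F$.
  So $F$ is the union of $\ell$ antichains by (F3), and by (F4) it is enough to show that no antichain contains three pairwise crossing edges.

  Let $e$ and $f$ be edges of one antichain with $e^-<f^-<e^+<f^+$.
  As $e\lhd f$ does not hold, we have $e<f$.
  If $f^-<e$, then $f^-\prec e$ by Observation~\ref{obs:tight} for~$f$, and the tightness of $e$ gives $f^-\preceq e^-$, which is false.
  Likewise, $f<e^+$ would give $f\prec e^+$ and then $f^+\preceq e^+$, which is false as well.
  Therefore
  \begin{equation}\label{eq:overlap}
    e<f^-<e^+<f.
  \end{equation}
  Now suppose that $e,f,g$ are pairwise crossing edges of one antichain, where $e^-<f^-<g^-$.
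  Applying \eqref{eq:overlap} to $e,f$ and to $f,g$ yields $e^+<f<g^-$.
  So $e$ and $g$ do not cross, a contradiction.
\end{proof}

Theorem~\ref{main:height} follows at once.
If $G$ is an $st$-graph of height~$h$, then in the initial layout the relation $\prec$ on $V$ is reachability in~$G$.
By~\eqref{eq:sides}, a ladder of length $\ell$ gives a directed path through $e_1^-,\dots,e_\ell^-,e_\ell^+$.
Hence $\ell\leq h-1$, and we apply Lemma~\ref{lem:short} with $F=E$.

\section{Long Ladders}
\label{sec:long}

In a ladder, all tails precede all heads.
In this section we change the layout so that the tails and heads interleave.
Some edges cease to be tight in the process, but six pages take care of all of them.

A layout $<'$, with partial order $\prec'$, is a \emph{refinement} of a layout $<$ if $p\prec q$ implies $p\prec' q$.
This notion is reflexive and transitive.
From now on we change layouts only by refining them, so a relation $p\prec q$ that holds once holds forever.
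The basic operation is shown in Figure~\ref{fig:swap}.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=0.8, pt/.style={circle,fill,inner sep=1.3pt}]
    \draw[fill=black!8] (-2.6,0.3) rectangle (-0.4,1.8);
    \draw[fill=black!8] (0.4,-1.8) rectangle (2.6,-0.3);
    \node at (-0.8,1.45) {$A$};
    \node at (0.8,-1.45) {$B$};
    \node[pt,label=above right:$e$] at (0,0) {};
    \node[pt,label=left:$c$] at (-2.6,0.7) {};
    \node[pt,label=below:$u$] at (-1.7,1.3) {};
    \node[pt,label=above:$v$] at (1.7,-1.3) {};
    \node[pt,label=right:$d$] at (2.6,-0.7) {};
    \draw[->,thick] (3.8,0) -- (5.2,0);
    \begin{scope}[xshift=9cm]
      \draw[fill=black!8] (0.4,0.3) rectangle (2.6,1.8);
      \draw[fill=black!8] (-2.6,-1.8) rectangle (-0.4,-0.3);
      \node at (2.2,1.45) {$A$};
      \node at (-2.2,-1.45) {$B$};
      \node[pt,label=left:$e$] at (0,0) {};
      \node[pt,label=left:$c$] at (0.4,0.7) {};
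      \node[pt,label=below:$u$] at (1.3,1.3) {};
      \node[pt,label=above:$v$] at (-1.3,-1.3) {};
      \node[pt,label=right:$d$] at (-0.4,-0.7) {};
    \end{scope}
  \end{tikzpicture}
  \caption{The exchange in Lemma~\ref{lem:swap}. The horizontal axis is the layout and the vertical axis is~$y$.}
  \label{fig:swap}
\end{figure}

\begin{lemma}\label{lem:swap}
  Let $e$ be a tight edge in a layout~$<$, and let $u,v$ be points with $e^-<u<e<v<e^+$.
  Then there is a refinement $<'$ with the following properties.
  \begin{enumerate}
    \item[(i)] We have $v\prec' u$.
    \item[(ii)] The points left of $e$ keep their relative order, and all points from $e^+$ onwards keep their positions.
    \item[(iii)] Every edge $f\neq e$ that is tight in $<$ but not in $<'$ satisfies
    \[
      f^-=e^-,\ \ f<e,\ \ y(f)\leq y(u)
      \qquad\text{or}\qquad
      f^+=e^+,\ \ e<f,\ \ y(v)\leq y(f).
    \]
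  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $c$ be the lowest point in $(e^-,u]$ and let $d$ be the highest point in $[v,e^+)$.
  Put $A=[c,e)$ and $B=(e,d]$, so that $u\in A$ and $v\in B$.
  We obtain $<'$ by replacing the consecutive blocks $A,e,B$ with $B,e,A$, keeping the order within each block.
  This gives~(ii).

  By Observation~\ref{obs:tight}, all points of $A$ are higher than $e$ and all points of $B$ are lower than~$e$.
  So in every pair whose order is reversed, the higher point used to be on the left.
  Thus no relation of $\prec$ is lost, and in particular $<'$ is a layout and a refinement of~$<$.
  The new relations are exactly
  \begin{equation}\label{eq:new}
    p\prec' q \qquad\text{for distinct } p\in B\cup\{e\} \text{ and } q\in A\cup\{e\}.
  \end{equation}
  This gives~(i).

  For (iii), assume first that there is a point $p$ with $p\prec' f$ but $p\not\preceq' f^-$.
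  The relation $p\prec' f$ is new, as $f$ is tight in~$<$.
  By~\eqref{eq:new} we get $p\in B\cup\{e\}$ and $f\in A$, and then $f^-\notin A$ because $p\not\preceq' f^-$.
  Hence $f^-<c\leq f<e$.
  Observation~\ref{obs:tight} for $f$ and the choice of $c$ yield
  \[
    y(f^-)<y(f)\leq y(c)\leq y(u).
  \]
  So $f^-$ is left of $c$ and lower than $c$, and the choice of $c$ forces $f^-\leq e^-$.
  On the other hand, $e^-<f<e$ implies $e^-\prec f$ by Observation~\ref{obs:tight} for~$e$, and thus $e^-\preceq f^-$ by the tightness of~$f$.
  Hence $f^-=e^-$, and the first alternative in (iii) holds.

  Otherwise there is a point $q$ with $f\prec' q$ but $f^+\not\preceq' q$, and the argument is symmetric.
  We get $f\in B$ and $f^+\notin B$, hence $e<f\leq d<f^+$ and $y(v)\leq y(d)\leq y(f)<y(f^+)$.
  The choice of $d$ forces $e^+\leq f^+$, while $f\prec e^+$ implies $f^+\preceq e^+$.
  So the second alternative holds.
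\end{proof}

We now apply this operation to all edges of a ladder except the first and the last.

\begin{lemma}\label{lem:long}
  Let $e_0,\dots,e_{k+1}$ be a ladder in a layout~$<$, where $k\geq 1$.
  Then there are a refinement~$<^*$ and a set $R\subseteq E$ containing $e_1,\dots,e_k$ such that:
  \begin{itemize}
    \item Every edge outside $R$ that is tight in $<$ is tight in $<^*$.
    \item The set $R$ fits on six pages in every refinement of $<^*$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Write $e_i=(a_i,b_i)$, and recall from~\eqref{eq:sides} that $a_0\prec\dots\prec a_{k+1}$ and $b_0\prec\dots\prec b_{k+1}$.
  We perform steps $i=1,\dots,k$ and let $<$ and $\prec$ refer to the current layout.
  We maintain that before step~$i$ the edges $e_i,\dots,e_k$ are tight and
  \begin{equation}\label{eq:invariant}
    a_0<\dots<a_{k+1} \;<\; e_k<\dots<e_i \;<\; b_{i-1}<\dots<b_{k+1}.
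  \end{equation}
  For $i=1$ this holds by the definition of a ladder.
  Step $i$ applies Lemma~\ref{lem:swap} with $e=e_i$, $u=a_{i+1}$, and $v=b_{i-1}$.
  The edges $e_{i+1},\dots,e_k$ share no endpoint with $e_i$, so they stay tight by~(iii), and (ii) gives~\eqref{eq:invariant} for the next step.
  Let $<^*$ be the layout after step~$k$.
  By~(i) we have
  \begin{equation}\label{eq:interleave}
    b_{i-1}\prec^* a_{i+1} \qquad\text{for } i=1,\dots,k.
  \end{equation}

  Consider an edge $f\neq e_i$ that ceases to be tight in step~$i$, and the layout just before that step.
  In the first alternative of (iii), we have $f^-=a_i$, $f<e_i<b_{i+1}$, and $y(f)\leq y(a_{i+1})<y(b_{i+1})$.
  Thus $f\prec b_{i+1}$, and tightness gives $f^+\preceq b_{i+1}$.
  In the second alternative, we have $f^+=b_i$, $a_{i-1}<e_i<f$, and $y(a_{i-1})<y(b_{i-1})\leq y(f)$.
  Thus $a_{i-1}\prec f$, and tightness gives $a_{i-1}\preceq f^-$.
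  So $f$ belongs to one of the stars
  \[
    S_i=\{(a_i,w)\in E : w\preceq^* b_{i+1}\}
    \qquad\text{and}\qquad
    T_i=\{(w,b_i)\in E : a_{i-1}\preceq^* w\}.
  \]
  Since also $e_i\in S_i$, the set $R=\bigcup_{i=1}^k (S_i\cup T_i)$ contains $e_1,\dots,e_k$ and has the first property.

  Finally, take any refinement of $<^*$.
  Two edges of the same star do not cross.
  The edges of $S_i$ lie within $[a_i,b_{i+1}]$, and those of $T_i$ lie within $[a_{i-1},b_i]$.
  For $i\geq 1$ and $i+3\leq j\leq k$, we get from~\eqref{eq:interleave} that
  \[
    b_{i+1}\prec^* a_{i+3}\preceq^* a_j
    \qquad\text{and}\qquad
    b_i\prec^* a_{i+2}\preceq^* a_{j-1}.
  \]
  That is, $S_i$ ends before $S_j$ begins, and $T_i$ ends before $T_j$ begins.
  Grouping the indices modulo~$3$ puts the stars $S_i$ on three pages and the stars $T_i$ on three more.
\end{proof}

\section{Bound in Terms of the Number of Vertices}
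\label{sec:vertices}

It remains to remove long ladders until Lemma~\ref{lem:short} applies.

\begin{proof}[Proof of Theorem~\ref{main:vertices}]
  Let $k=\lceil 2\sqrt{n}\,\rceil$.
  We maintain a layout and a set $F$ of tight edges, beginning with the initial layout and $F=E$.
  As long as $F$ contains a ladder of length $k+2$, we apply Lemma~\ref{lem:long} to it, pass to the refinement, and replace $F$ with $F\setminus R$.
  The edges remaining in $F$ are tight, and $F$ loses at least $k$ edges.
  As $G$ is planar, there are at most $|E|/k\leq 3n/k$ rounds.

  The final layout refines all earlier ones, so in this layout the edges removed in any one round fit on six pages.
  Every ladder in the final set $F$ has length at most $k+1$, so this set fits on $5(k+1)$ pages by Lemma~\ref{lem:short}.
  Altogether,
  \[
    \pn(G)\leq \frac{18n}{k}+5(k+1)\leq 9\sqrt{n}+5\bigl(2\sqrt{n}+2\bigr)=19\sqrt{n}+10. \qedhere
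  \]
\end{proof}

We remark that the bound of~\cite{JMU23} follows without any theorem on circle graphs, since a standard halving argument can replace (F4) in the proof of Lemma~\ref{lem:short}.
Fix one antichain and cut the layout between two consecutive points, leaving at most $\lceil n/2\rceil$ vertices on either side.
If two crossing edges $e,f$ of the antichain both span the cut, then by~\eqref{eq:overlap} the points $e$ and $f$ lie on different sides of it.
So the edges spanning the cut fit on two pages.
Recursing on the two sides, which can share their pages, we fit the antichain on $2\lceil\log_2 n\rceil$ pages.
The proof above then gives $\pn(G)\leq 18n/k+2(k+1)\lceil\log_2 n\rceil$ for every $k\geq 1$.
With $k=\lceil\sqrt{n/\log_2 n}\,\rceil$ this is $\mathcal{O}(\sqrt{n\log n})$.

\section{Conclusions}
\label{sec:conclusions}

We have shown that $\mathcal{O}(\sqrt{n})$ pages suffice for $n$-vertex upward planar graphs.
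The better exponent comes from the cost of a round, which is six pages here and grows linearly with the number of earlier rounds in~\cite{JMU23}.
Jungeblut, Merker, and Ueckerdt had already identified this cost as a place for improvement and named $\mathcal{O}(\sqrt{n\log n})$ as a target.

Our proof still opens new pages for every ladder.
A natural way to go below $\sqrt{n}$ would be to let many ladders share their pages, which requires controlling how later exchanges interleave them.
The question of Nowakowski and Parker~\cite{NP89} is not settled by our result: the largest page number of an $n$-vertex upward planar graph lies, for large~$n$, between $5$~\cite{JMU23} and $19\sqrt{n}+10$.

\end{document}
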